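\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb Z_{\ge0}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\vv}[2]{\langle #1\,|\,#2\rangle}

\title[Cyclotomic positivity for core cranks]{Cyclotomic positivity for core cranks:\\ a classification for all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17, 11P83; Secondary 11P21, 11T06}
\keywords{Integer partitions, core crank, cyclotomic positivity, planar functions, theta series}

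\begin{document}
\begin{abstract}
We solve the analogue of Stanton's problem OPAC--005 for every prime $t$ and every integer combination of the $t$-residue counts of a partition.

The main positive result concerns the modulus seven. Let $R_r$ count the cells of content $r$ modulo seven, and let $K_n(z)$ enumerate the partitions of $7n+5$ by $2(R_1-R_6)+(R_2-R_5)+(R_3-R_4)$. We prove that $K_n(z)/(1+z+\dots+z^6)$ has nonnegative coefficients for every $n$. Positivity persists when five of the seven partition factors are removed from the generating function, and fails when six are removed.

Up to equivalence, exactly three statistics have nonnegative quotients for all $n$: two modulo five and this one modulo seven. In particular, the analogue modulo eleven is false for every choice of statistic. The classification rests on a uniqueness theorem: the Garvan--Kim--Stanton crank is the only equidistributed combination of residue counts modulo $t$. We deduce this from the classification of planar functions over prime fields.

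Finally, every such statistic that takes two consecutive values is eventually unimodal. Thus positivity holds modulo eleven for all large $n$.
\end{abstract}
\maketitle

\section{Introduction}

Garvan, Kim, and Stanton~\cite{GKS} explained Ramanujan's congruences
\[
 p(5n+4)\equiv0\pmod5,\qquad p(7n+5)\equiv0\pmod7,\qquad
 p(11n+6)\equiv0\pmod{11}
\]
by cranks that depend only on the $t$-core of a partition. These cranks are residues modulo $t$. Problem OPAC--005~\cite{Stanton} fixes one integer lift of the five-core crank and asks whether its generating polynomial is a nonnegative multiple of the fifth cyclotomic polynomial. Xiong~\cite{Xiong} recently proved this in the refined form with fixed BG-rank, and found the sharp number of removable Euler factors. We determine what happens for the other two congruences, and for all other choices of statistic.

The cell in row $i$ and column $j$ of a partition $\lambda$ has \emph{content} $j-i$. Fix $t\ge2$, and let $R_r(\lambda)$ be the number of cells with content congruent to $r$ modulo $t$. A \emph{$t$-residue statistic} is a function
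\[
 F(\lambda)=\gamma+\sum_{r=0}^{t-1}\gamma_rR_r(\lambda),
 \qquad \gamma,\gamma_0,\dots,\gamma_{t-1}\in\Z.
\]
The cranks of~\cite{GKS} are reductions modulo $t$ of such statistics. Given $0\le b<t$, put
\[
 K^F_n(z)=\sum_{\lambda\vdash tn+b}z^{F(\lambda)},\qquad
 [t]_z=1+z+\dots+z^{t-1}.
\]
The values of $F$ on the partitions of $tn+b$ are equidistributed modulo $t$ exactly when $[t]_z$ divides $K_n^F$. We call $F$ \emph{positive on $tn+b$} if
\[
 K^F_n(z)/[t]_z\in\Nzero[z,z^{-1}]\qquad\text{for every }n\ge0.
\]
Equivalently, the partitions of each $tn+b$ can be grouped into sets of size $t$ on which $F$ takes $t$ consecutive values.

For $t=7$, define
\begin{equation}\label{eq:cc7}
 \cc_7=2(R_1-R_6)+(R_2-R_5)+(R_3-R_4),
\end{equation}
and set
\[
 \Psi(z,q)=\sum_{n\ge0}q^{n+1}\sum_{\lambda\vdash7n+5}z^{\cc_7(\lambda)},
 \qquad E(q)=\prod_{j\ge1}(1-q^j).
\]

\begin{theorem}[Sharp positivity modulo seven]\label{thm:seven}
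The statistic $\cc_7$ is positive on $7n+5$. More precisely, for every nonnegative integer $M$,
\[
 E(q)^M\,\frac{\Psi(z,q)}{[7]_z}\in\Nzero[z,z^{-1}][[q]]
 \quad\Longleftrightarrow\quad M\le5.
\]
\end{theorem}

To find all positive statistics, we first find all equidistributed ones.

\begin{theorem}[Uniqueness of the core crank]\label{thm:unique}
Let $t$ be prime. Suppose that the $t$-residue statistics $F$ and $F'$ are both equidistributed modulo $t$ on the partitions of $tn+b$, for every $n\ge0$. Then $(t,b)$ is $(5,4)$, $(7,5)$, or $(11,6)$, and there are integers $\alpha,\beta,\beta'$ with $t\nmid\alpha$ such that
\[
 F'(\lambda)\equiv\alpha F(\lambda)+\beta n+\beta'\pmod t
 \qquad(n\ge0,\ \lambda\vdash tn+b).
\]
\end{theorem}

The restriction on $(t,b)$ follows from the theorem of Ahlgren and Boylan~\cite{AB}. The new assertion is that the crank of~\cite{GKS} is unique up to this normalization.

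Call two statistics \emph{equivalent} on $tn+b$ if, for each $n$, their polynomials $K_n$ differ by a factor that is a power of $z$. Equivalence preserves positivity.

\begin{theorem}[Classification]\label{thm:class}
Let $t$ be prime. A $t$-residue statistic is positive on $tn+b$ if and only if it is equivalent to one of the following:
\[
\begin{array}{c|l}
 \text{progression}&\text{statistic}\\\hline
 5n+4&(R_1-R_4)+2(R_2-R_3)\\
 5n+4&2(R_1-R_4)-(R_2-R_3)\\
 7n+5&2(R_1-R_6)+(R_2-R_5)+(R_3-R_4)
\end{array}
\]
In particular, no $11$-residue statistic is positive on $11n+6$.
\end{theorem}

The first row is equivalent to the statistic of OPAC--005. Our last theorem shows that the failures modulo eleven can be confined to finitely many sizes.

\begin{theorem}[Eventual positivity]\label{thm:eventual}
Let $t\ge5$ be any integer. Let $F$ be a $t$-residue statistic that takes two consecutive values on the partitions of $tn+b$ for some $n$. Then the coefficient sequence of $K^F_n$ is unimodal for all sufficiently large $n$. For these $n$, if $[m]_z$ divides $K_n^F$, then the quotient has nonnegative coefficients.
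\end{theorem}

\subsection{Proof strategy}

For $t=5,7,11$, the relevant cores are indexed by integer vectors $(a_i)_{i\bmod t}$ of sum one, weighted by $\frac12\sum(a_i-a_{i+1})^2$. Equidistribution is then a linear relation among $t$ theta series. After Poisson summation these series have integer coefficients, so the relation forces them all to be equal. Their equality says that a certain function on $\Z/t\Z$ is planar, and this gives Theorem~\ref{thm:unique}. Positivity at $n=0$ leaves ten candidates.

For each candidate, the cyclotomic quotient is a sum of differences between the lattice slices $a_0=s$ and $a_0=-s$. Modulo five, a translation matches these slices. Modulo seven, the corresponding translation is not integral when $s$ is odd. For $s\ge3$ we average two nearby integral translations and use convexity. For $s=1$ we combine an explicit lattice-point estimate with the initial coefficients of four series. The seven other candidates are excluded by gaps in their sets of values.

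\subsection{Consequences and related work}

Stanton's problems also concern Dyson's rank~\cite{Dyson} and the Andrews--Garvan crank~\cite{AG}. The crank cases were settled by Bringmann, Gomez, Rolen, and Tripp~\cite{BGRT}, and the rank cases by Bringmann, Man, and Rolen~\cite{BMR}. The five-core conjecture is credited to Garvan in~\cite[Section~1.3]{BGRT}, where it is remarked that this crank does not appear to be unimodal. Theorem~\ref{thm:eventual} shows that unimodality fails only finitely often. As reported in~\cite{Xiong}, the unrefined assertion of OPAC--005 is attributed to Bringmann, Ono, and Rolen. Folsom, Males, and Rolen~\cite[Theorem~3.9]{FMR} record cyclotomic divisibility for the core cranks modulo $5$, $7$, and $11$. We know of no earlier positivity result for the last two.

The cyclic symmetry in Section~\ref{sec:coordinates} is due to~\cite{GKS}; for $t=5$ see also~\cite{BG08}. Proposition~\ref{prop:quotient} extends the rotation identity of~\cite[Section~4]{Xiong}, and the translation used for $t=5$ is Xiong's lattice pairing. Lemma~\ref{lem:riesz} is a classical formula for Riesz means; compare~\cite{CN}.

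Our results do not include a refinement by BG-rank, a bijective construction of the groups of seven, or an explicit threshold in Theorem~\ref{thm:eventual}. The classification concerns statistics whose period is the prime $t$ itself.

\subsection{Organization and notation}

Section~\ref{sec:coordinates} sets up the coordinates, and Section~\ref{sec:unique} proves uniqueness. Sections~\ref{sec:quotient} and~\ref{sec:seven} prove positivity, and Section~\ref{sec:obstructions} completes the classification. Section~\ref{sec:consequences} treats large $n$ and gives examples. Appendix~\ref{app:table} lists the coefficients needed in Section~\ref{sec:seven}.

Inequalities between series are coefficientwise, and $x_+=\max(x,0)$. Vectors in $\Z^t$ are indexed modulo $t$. In terms of the unit vectors $\mathbf e_i$, we abbreviate
\[
 \vv{i,j,\dots}{k,l,\dots}=\mathbf e_i+\mathbf e_j+\dots-\mathbf e_k-\mathbf e_l-\cdots.
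\]

\section{Core coordinates and the weighted series}\label{sec:coordinates}

\subsection{Charges}

The \emph{charge} of $\lambda$ is the vector $c$ with entries $c_r=R_r-R_{r+1}$. It lies in the root lattice $A_{t-1}=\{c\in\Z^t:\sum c_r=0\}$. The core--quotient bijection~\cite{GKS} identifies partitions with tuples $(c;\mu_0,\dots,\mu_{t-1})$, where $c\in A_{t-1}$ and the $\mu_r$ are arbitrary partitions. With $\rho_r=r-(t-1)/2$ for $0\le r<t$, and $\kappa=(t^2-1)/24$, the size is
\begin{equation}\label{eq:size}
 |\lambda|=\frac t2|c|^2+\rho\cdot c+t\sum_r|\mu_r|
 =\frac t2\Bigl|c+\frac\rho t\Bigr|^2-\kappa+t\sum_r|\mu_r|.
\end{equation}
Since $|c|^2$ is even, $|\lambda|\equiv b\pmod t$ exactly when $c$ lies in
\[
 \C_b=\Bigl\{c\in A_{t-1}:\sum_rrc_r\equiv b\pmod t\Bigr\}.
\]
Each $R_r-R_0$ is linear in $c$, and hence so is each $R_r-|\lambda|/t$. Therefore a residue statistic has the form
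\begin{equation}\label{eq:affine}
 F(\lambda)=gn+L(c)\qquad(\lambda\vdash tn+b),
\end{equation}
where $g=\sum_r\gamma_r$ and $L$ is an integer-valued affine function on $\C_b$.

\subsection{Cyclic coordinates}

Let $(t,b)$ be $(5,4)$, $(7,5)$, or $(11,6)$. Then $b+\kappa=t$ and $p(b)=t$. Label the partitions of $b$ as $\lambda^{(i)}$, $i\in\Z/t\Z$, by the following table and the rule that $\lambda^{(-i)}$ is conjugate to $\lambda^{(i)}$. The table also gives the charges $c^{(i)}$.
\[
\begin{array}{c|ll|ll|ll}
 i&\multicolumn{2}{c|}{t=5}&\multicolumn{2}{c|}{t=7}&\multicolumn{2}{c}{t=11}\\\hline
 0&(2,2)&\vv{0,1}{3,4}&(3,1,1)&\vv24&(3,2,1)&\vv{0,2}{8,10}\\
 1&(4)&\vv34&(5)&\vv46&(5,1)&\vv49\\
 2&(3,1)&\vv23&(2,2,1)&\vv{0,1}{4,6}&(2,2,1,1)&\vv{0,1}{7,10}\\
 3&(2,1,1)&\vv12&(4,1)&\vv35&(4,1,1)&\vv38\\
 4&&&(2,1,1,1)&\vv13&(3,3)&\vv{1,2}{9,10}\\
 5&&&&&(1^6)&\vv05\\
 6&&&&&(6)&\vv5{10}
\end{array}
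\]
Put
\[
 \A=\Bigl\{a\in\Z^t:\sum_ia_i=1\Bigr\},\qquad
 Q(a)=\frac12\sum_i(a_i-a_{i+1})^2.
\]
We shall also use the difference coordinates
\begin{equation}\label{eq:y}
 y_j=a_j-a_{j+1}.
\end{equation}
They determine $a$ up to a constant vector, and $\sum_jjy_j\equiv\sum_ja_j\pmod t$. Thus $a\mapsto y$ maps $\A$ bijectively onto $\C_1$, and maps the vectors of sum zero bijectively onto $\C_0$.

\begin{proposition}\label{prop:series}
For a $t$-residue statistic $F$, put $f_i=F(\lambda^{(i)})$. Then
\begin{equation}\label{eq:series}
 \sum_{n\ge0}q^{n+1}z^{-gn}K_n^F(z)
 =\frac1{E(q)^t}\sum_{a\in\A}q^{Q(a)}z^{\sum_if_ia_i}.
\end{equation}
\end{proposition}

\begin{proof}
Set $v_i=c^{(i)}+\rho/t$. By \eqref{eq:size}, $|v_i|^2=2$. The lattice $\C_0$ contains no vector $\mathbf e_r-\mathbf e_s$ with $r\ne s$. Hence $|v_i-v_j|^2\ge4$ and $v_i\cdot v_j\le0$ for $i\ne j$. Consecutive charges in the table have squared distance six, and conjugation acts on charges by an isometry. So $v_i\cdot v_{i+1}=-1$ for all $i$. The inequality $|\sum v_i|^2\ge0$ now forces all other inner products to vanish, giving
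\[
 \Bigl|\sum_ia_iv_i\Bigr|^2=2Q(a)\qquad(a\in\Z^t).
\]
By \eqref{eq:y}, the sublattice $\{\sum a_ic^{(i)}:\sum a_i=0\}$ of $\C_0$ is isometric to $\C_0$. It therefore equals $\C_0$, and $a\mapsto\sum a_ic^{(i)}$ is a bijection from $\A$ to $\C_b$. Formula \eqref{eq:size} becomes $n+1=Q(a)+\sum|\mu_r|$, and \eqref{eq:affine} becomes $F=gn+\sum f_ia_i$.
\end{proof}

\section{Uniqueness of the core crank}\label{sec:unique}

We use two published results. First, if $t$ is prime, $0\le b<t$, and $t\mid p(tn+b)$ for all $n\ge0$, then $(t,b)$ is $(5,4)$, $(7,5)$, or $(11,6)$~\cite{AB}. Second, for an odd prime $t$, call $W:\Z/t\Z\to\Z/t\Z$ \emph{planar} if $j\mapsto W_{j+d}-W_j$ is a bijection for every $d\ne0$. Every planar function is a quadratic polynomial~\cite{Gluck,Hiramine,RS}.

\begin{proposition}\label{prop:planar}
In the setting of Proposition~\ref{prop:series}, suppose that $[t]_z$ divides every $K_n^F$. Then $f_i\equiv\alpha i+\beta\pmod t$ for some $\alpha,\beta$ with $t\nmid\alpha$.
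\end{proposition}

\begin{proof}
The case $n=0$ shows that the $f_i$ form a complete residue system. Their sum vanishes modulo $t$, so there are integers $W_j$, indexed modulo $t$, with $W_j-W_{j-1}\equiv f_j$. In the coordinates \eqref{eq:y} we have $\sum f_ja_j\equiv\sum W_jy_j$. Let $\zeta=e^{2\pi i/t}$, and put
\[
 \vartheta_h(q)=\sum_{y\in A_{t-1}}q^{|y|^2/2}\,\zeta^{\sum_j(W_j+hj)y_j}
 \qquad(0\le h<t).
\]
Set $z=\zeta$ in \eqref{eq:series} and detect the condition $y\in\C_1$ by characters. This gives
\begin{equation}\label{eq:relation}
 \sum_h\zeta^{-h}\vartheta_h(q)=0.
\end{equation}

Let $x_h$ be the orthogonal projection of $((W_j+hj)/t)_{0\le j<t}$ to the span of $A_{t-1}$. For real $r$, let $N_h(r)$ count the vectors $\xi$ of the dual lattice with $|\xi-x_h|^2=r$. Poisson summation gives
\[
 \vartheta_h(e^{-2\pi\tau})
 =t^{-1/2}\tau^{-(t-1)/2}\sum_rN_h(r)e^{-\pi r/\tau}\qquad(\tau>0).
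\]
The exponents $r$ form a discrete set. Substituting in \eqref{eq:relation} and letting $\tau\to0$ shows, successively for each $r$, that $\sum_h\zeta^{-h}N_h(r)=0$. The $N_h(r)$ are integers and $t$ is prime, so $N_h(r)$ is independent of $h$. Hence all the series $\vartheta_h$ coincide.

The coefficient of $q$ in $\vartheta_h$ is
\[
 \sum_{d\ne0}\zeta^{hd}S_d,\qquad S_d=\sum_j\zeta^{W_{j+d}-W_j}.
\]
It is independent of $h$, so Fourier inversion gives $S_d=0$ for $d\ne0$. A sum of $t$ powers of $\zeta$ vanishes only if the exponents are distinct modulo $t$. Thus $W$ is planar, hence quadratic, and its first difference $f$ is a nonconstant affine function modulo $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Equidistribution implies $t\mid p(tn+b)$, which restricts $(t,b)$. By Proposition~\ref{prop:planar}, each of $F$ and $F'$ is congruent modulo $t$ to a unit multiple of $\sum ia_i$ plus an affine function of $n$.
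\end{proof}

For $1\le u\le(t-1)/2$, define
\[
 L_u(a)=\sum_i(ui\bmod t)\,a_i,\qquad
 \Omega_u(z,q)=\sum_{a\in\A}q^{Q(a)}z^{L_u(a)},
\]
with residues taken in $\{0,\dots,t-1\}$. We say that $F$ has \emph{type $u$} if the $f_i$ are $t$ consecutive integers in some order and $f_i\equiv\pm ui+\beta\pmod t$. Rotating or reversing the indices preserves $\A$ and $Q$. So for a statistic of type $u$, the right side of \eqref{eq:series} is a power of $z$ times $\Omega_u/E^t$.

\begin{corollary}\label{cor:types}
Every positive statistic has one of the types $1,\dots,(t-1)/2$.
\end{corollary}

\begin{proof}
The quotient $K_0^F/[t]_z$ has nonnegative integer coefficients with sum one, so it is a monomial. Hence the $f_i$ are consecutive. Now apply Proposition~\ref{prop:planar}.
\end{proof}

The three statistics in Theorem~\ref{thm:class} have values
\[
 (f_i)=(0,1,2,-2,-1),\qquad(0,2,-1,1,-2),\qquad(0,3,-1,2,-2,1,-3).
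\]
Their types are $1$, $2$, and $3$. In particular, for $t=7$,
\begin{equation}\label{eq:Psi}
 \Psi=z^{-3}\Omega_3/E^7.
\end{equation}

\section{A lattice expansion of the quotient}\label{sec:quotient}

Fix $t\in\{5,7,11\}$ and a type $u$. Define
\[
 \Lambda(a)=\sum_{i\ne0}\Bigl((ui\bmod t)-\frac t2\Bigr)a_i,\qquad
 \Theta_s(z,q)=\sum_{a\in\A,\ a_0=s}q^{Q(a)}z^{\Lambda(a)}.
\]
We allow half-integer powers of $z$ here. The form $\Lambda$ vanishes on every \emph{symmetric} vector, meaning one with $v_i=v_{-i}$.

\begin{proposition}\label{prop:quotient}
With $\chi_s(z)=\sum_{j=0}^{s-1}z^{t(j-(s-1)/2)}$, one has
\begin{equation}\label{eq:quotient}
 \frac{\Omega_u}{[t]_z}=\sum_{s\ge1}\chi_s(z)\,(\Theta_s-\Theta_{-s}).
\end{equation}
\end{proposition}

\begin{proof}
Let $uu'\equiv1\pmod t$, and put $(\sigma a)_i=a_{i+u'}$. Then $L_u(\sigma a)=L_u(a)-1+ta_0$. Since $\sigma$ preserves $\A$ and $Q$,
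\[
 (1-z)\Omega_u=\sum_{a\in\A}q^{Q(a)}z^{L_u(a)}(1-z^{ta_0}).
\]
Divide by $1-z^t$ and use $L_u(a)=\Lambda(a)+t(1-a_0)/2$. A vector with $a_0=\pm s$ contributes $\pm q^{Q(a)}z^{\Lambda(a)}\chi_s(z)$. Each power of $q$ receives finitely many terms.
\end{proof}

To compare two slices, it is enough to lower $Q$ on average.

\begin{lemma}[Convex comparison]\label{lem:convex}
Let $S,S'$ be sets carrying a function $Q$ with values in $\Nzero$ and finite fibers. Let $\phi_1,\dots,\phi_r:S'\to S$ be bijections, and let $\pi_i\ge0$ have sum one. If $\sum_i\pi_iQ(\phi_ia)\le Q(a)$ for all $a\in S'$, then
\[
 \frac1{(1-q)^2}\Bigl(\sum_{a\in S}q^{Q(a)}-\sum_{a\in S'}q^{Q(a)}\Bigr)\ge0.
\]
\end{lemma}

\begin{proof}
Put $\omega(x)=(n+1-x)_+$. The coefficient of $q^n$ is
\[
 \sum_{a\in S'}\Bigl(\sum_i\pi_i\,\omega(Q(\phi_ia))-\omega(Q(a))\Bigr).
\]
Each summand is nonnegative because $\omega$ is convex and nonincreasing.
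\end{proof}

\begin{proposition}\label{prop:slices}
For every type $u$, one has $(\Theta_s-\Theta_{-s})/(1-q)^2\ge0$ if $t=5$ and $s\ge1$, or if $t=7$ and $s\ge2$.
\end{proposition}

\begin{proof}
Let $v$ be a symmetric integer vector with sum zero and $v_0=2s$. Translation by $v$ maps the slice $a_0=-s$ bijectively to the slice $a_0=s$ and preserves $\Lambda$. We apply Lemma~\ref{lem:convex} for each value of $\Lambda$, using
\[
 Q(a+v)=Q(a)+\sum_ia_i(2v_i-v_{i-1}-v_{i+1})+Q(v).
\]
Throughout, $a\in\A$ has $a_0=-s$.

For $t=5$, take $\mathbf g=(2,0,-1,-1,0)$. Then
\[
 Q(a+s\mathbf g)=Q(a)+s(5a_0-1)+5s^2=Q(a)-s.
\]
For $t=7$, take
\[
 \mathbf g=\tfrac12(4,1,-1,-2,-2,-1,1),\qquad
 \mathbf h=\tfrac12(0,1,-1,0,0,-1,1).
\]
Now $Q(a+s\mathbf g)=Q(a)+s(7a_0-1)/2+7s^2/2=Q(a)-s/2$. This settles even $s$, for which $s\mathbf g$ is integral. For odd $s$, both $s\mathbf g+\mathbf h$ and $s\mathbf g-\mathbf h$ are integral. Since $Q(\mathbf h)=3/2$, the mean of the two values $Q(a+s\mathbf g\pm\mathbf h)$ is $Q(a)-(s-3)/2$. This is at most $Q(a)$ when $s\ge3$.
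\end{proof}

\section{The sharp threshold modulo seven}\label{sec:seven}

In this section $t=7$ and $u=3$. Only the term $s=1$ of \eqref{eq:quotient} remains. For $k\in\Z$, put
\[
 \theta_k^{\pm}(q)=[z^k]\Theta_{\pm1},\qquad T_k=\theta_k^+-\theta_k^-,\qquad
 P(q)=\frac1{(1-q)^2(1-q^2)^2(1-q^3)^2}.
\]

\begin{proposition}\label{prop:first}
For every $k\in\Z$, one has $P(q)T_k(q)\ge0$.
\end{proposition}

\subsection{Reduction to four series}

Define $d,f\in\Z^3$ by
\[
 d_{4-i}=(a_i-a_{i-1})+(a_{-i}-a_{1-i}),\qquad
 f_{4-i}=(a_i-a_{i-1})-(a_{-i}-a_{1-i})
\]
for $i=1,2,3$. This use of $f$ is local to the present section. For fixed $a_0$, the vectors $a\in\A$ correspond bijectively to the pairs with
\[
 d\equiv f\pmod2,\qquad d_1+2d_2+3d_3=1-7a_0.
\]
Writing $N(f)=|f|^2+2(f_1+f_2+f_3)^2$, we have
\begin{equation}\label{eq:df}
 4Q=|d|^2+N(f),\qquad 2\Lambda=-3f_1+2f_2+f_3.
\end{equation}
In particular, $\Lambda$ is an integer when $a_0=\pm1$.

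The solutions of $d_1+2d_2+3d_3=6$ and of $\Lambda=k$ are, respectively,
\begin{equation}\label{eq:param}
\begin{aligned}
 d&=(1,1,1)+x_1(1,1,-1)+x_2(2,-1,0),\\
 f&=(0,k,0)+x_3(1,2,-1)+x_4(0,1,-2),
\end{aligned}
\end{equation}
with $x_i\in\Z$. Put $U=7x_3+3k$ and $V=7x_4-k$. Then
\begin{equation}\label{eq:UV}
 7N(f)=2k^2+2U^2+V^2,\qquad f_2\equiv V\pmod2.
\end{equation}
Let $G_k(x)$ be the sum of $x^{(|d|^2+N(f))/2}$ over the pairs \eqref{eq:param} with $d_2\equiv f_2\pmod2$.

All these pairs have $d_1\equiv d_3$ and $f_1\equiv f_3$. If $d_1\equiv f_1$, then $(-d,f)$ belongs to the slice $a_0=1$. Otherwise $((1,2,3)-d,f)$ belongs to the slice $a_0=-1$, and $|(1,2,3)-d|^2=|d|^2+2$. Both correspondences are bijective, so
\[
 G_k(x)=\theta_k^+(x^2)+x^{-1}\theta_k^-(x^2).
\]
Consequently $T_k(x^2)$ is the even part of $(1-x)G_k(x)$.

Let $D_j(x)$ be the sum of $x^{|d|^2/2}$ over the vectors $d$ in \eqref{eq:param} with $d_2\equiv j\pmod 2$. By \eqref{eq:UV},
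\begin{equation}\label{eq:G}
 G_k(x)=x^{k^2/7}\sum_{U\equiv3k\ (7)}x^{U^2/7}
 \sum_{V\equiv-k\ (7)}x^{V^2/14}D_V(x).
\end{equation}
Thus $x^{-k^2/7}G_k$ depends only on $\pm k$ modulo seven. Put
\[
 e_k=(k^2+9)/14.
\]

\begin{lemma}\label{lem:small}
If $n<e_k+13$, then $[q^n]PT_k\ge0$.
\end{lemma}

\begin{proof}
Choose $k'\in\{0,1,2,3\}$ with $k'\equiv\pm k\pmod7$. Then
\[
 [q^n]\frac{T_k(q)}{(1-q)^2}=[x^j]\frac{(1-x)G_{k'}(x)}{(1-x^2)^2},
 \qquad j=2n-\frac{k^2-k'^2}7<26+\frac{18}7.
\]
Hence $j\le28$, and this coefficient is nonnegative by Appendix~\ref{app:table}. Multiplication by the nonnegative series $(1-q)^2P$ preserves nonnegativity in this range of degrees.
\end{proof}

\subsection{An explicit lattice-point estimate}

\begin{lemma}[Riesz means]\label{lem:riesz}
Let $\Gamma$ be a lattice of covolume $\Delta$ in a Euclidean space of dimension $r$. Let $p>r/2$ be an integer, and put $\nu=p+r/2$ and $C=(2\pi)^{r/2}/\Delta$. For any translate $S$ of $\Gamma$ and any $X>0$, the sum $\mathcal R_p(X)=\sum_{v\in S}(X-|v|^2/2)_+^p$ satisfies
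\[
 \Bigl|\frac{\mathcal R_p(X)}C-\frac{p!}{\nu!}X^\nu\Bigr|
 \le p!\,X^{\nu/2}\,\sup_{x>0}|J_\nu(x)|
 \sum_{0\ne\xi\in\Gamma^*}(2\pi^2|\xi|^2)^{-\nu/2}.
\]
Here $J_\nu$ is the Bessel function, $\Gamma^*$ is the dual lattice, and $\nu!$ is defined by the gamma function.
\end{lemma}

\begin{proof}
By~\cite[Chapter~IV, Theorem~4.15]{SW}, the Fourier transform of $(X-|v|^2/2)_+^p$ at $\xi\ne0$ is
\[
 (2\pi)^{r/2}p!\,X^{\nu/2}(2\pi^2|\xi|^2)^{-\nu/2}J_\nu\bigl(2\pi|\xi|\sqrt{2X}\bigr).
\]
Its value at zero is $(2\pi)^{r/2}p!X^\nu/\nu!$. The function is continuous with compact support, and its transform is absolutely summable over $\Gamma^*$ because $\nu>r$. Apply Poisson summation.
\end{proof}

The two slices $a_0=\pm1$, $\Lambda=k$ are translates of one lattice. By \eqref{eq:param}, it is
\[
 \Gamma=\{x\in\Z^4:x_3\equiv x_1,\ x_4\equiv x_1+x_2\pmod2\},
\]
with Euclidean structure $|x|^2/2=(3x_1^2+2x_1x_2+5x_2^2+14x_3^2+7x_4^2)/4$. By \eqref{eq:df} and \eqref{eq:UV}, the minima of $Q$ on the two real affine spans are $e_k$ and $e_k+1/2$, respectively. Take the minimizing points as origins, and write $\mathcal R_p^\pm$ for the corresponding Riesz means.

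\begin{lemma}\label{lem:explicit}
For $X>0$ and either sign,
\begin{equation}\label{eq:explicit}
 \Bigl|\frac{\mathcal R_5^\pm(X)}C-\frac{X^7}{42}\Bigr|\le17X^{7/2},\qquad
 \Bigl|\frac{\mathcal R_3^\pm(X)}C-\frac{X^5}{20}\Bigr|\le16X^{5/2}.
\end{equation}
For $X\ge19$, also $\mathcal R_1^\pm(X)\le CX^3/4$.
\end{lemma}

\begin{proof}
The dual lattice consists of the functionals $\xi(x)=\frac12\sum\xi_ix_i$ with integers $\xi_i$ satisfying $\xi_3\equiv\xi_1+\xi_2$ and $\xi_4\equiv\xi_2$ modulo two. Inverting the Gram matrix gives
\[
 m(\xi):=28|\xi|^2=5\xi_1^2-2\xi_1\xi_2+3\xi_2^2+\xi_3^2+2\xi_4^2.
\]
The values of $m$ below $16$ occur as follows:
\[
\begin{array}{c|rrrrrr}
 m&0&4&6&8&12&14\\\hline
 \text{number of vectors}&1&2&12&6&18&24
\end{array}
\]
Write $m=5(\xi_1-\xi_2/5)^2+14\xi_2^2/5+\xi_3^2+2\xi_4^2$, and choose $\xi_2,\xi_1,\xi_3,\xi_4$ in turn. For $y\ge16$, the number of vectors with $m\le y$ is at most
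\[
 \bigl(2\sqrt{5y/14}+1\bigr)\bigl(2\sqrt{y/5}+1\bigr)
 \bigl(\sqrt y+1\bigr)\bigl(\sqrt{y/2}+1\bigr)\le2y^2.
\]
Partial summation therefore gives, for $s>2$,
\[
 \sum_{m(\xi)\ge16}m(\xi)^{-s}
 \le s\int_{16}^\infty(2y^2-63)y^{-s-1}\,dy
 =\Bigl(\frac{512s}{s-2}-63\Bigr)16^{-s}.
\]
Adding the tabulated terms, we obtain
\[
 \sum_{\xi\ne0}m(\xi)^{-7/2}<0.117,\qquad \sum_{\xi\ne0}m(\xi)^{-5/2}<2.74.
\]
Landau~\cite{Landau} proved that $|J_\nu(x)|\le0.6749\,\nu^{-1/3}$ for $\nu,x>0$. Thus $|J_7|<0.353$ and $|J_5|<0.395$. Also $2\pi^2|\xi|^2=\pi^2m/14$, where $(14/\pi^2)^{7/2}<3.4$ and $(14/\pi^2)^{5/2}<2.4$. Lemma~\ref{lem:riesz} gives \eqref{eq:explicit}, since
\[
 120\cdot0.353\cdot3.4\cdot0.117<17,\qquad 6\cdot0.395\cdot2.4\cdot2.74<16.
\]

Finally, the arithmetic--geometric mean inequality gives $v_+\le4(v+X)_+^3/(27X^2)$. For $X\ge19$ it follows that
\[
 \frac{\mathcal R_1^\pm(X)}C\le\frac4{27X^2}\Bigl(\frac{(2X)^5}{20}+16(2X)^{5/2}\Bigr)
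 \le0.238X^3+14X^{1/2}\le\frac{X^3}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
The partial fraction expansion of $P$ gives, for integers $v\ge0$,
\[
 4320\,[q^{v-6}]P(q)=v^5-\frac{70}3v^3+\ell(v),
\]
where
\[
\begin{array}{c|cccccc}
 v\bmod6&0&1&2&3&4&5\\\hline
 \ell(v)&264v&-31v+\frac{160}3&104v-\frac{160}3&129v&104v+\frac{160}3&-31v-\frac{160}3
\end{array}
\]
Indeed, the pole at $q=1$ supplies the terms of degree at least two. The other poles are double poles at sixth roots of unity, so $\ell$ is affine on each class modulo six. It is then determined by the values for $0\le v\le11$, which come from $P=1+2q+5q^2+10q^3+18q^4+30q^5+\cdots$. In particular, $-42v\le\ell(v)\le264v$.

By Lemma~\ref{lem:small}, we may assume that $X=n+6-e_k\ge19$. Put $Y=X-1/2$. Summing the formula above with $v=n+6-Q(a)$ over the two slices gives
\begin{align*}
 4320\,[q^n]PT_k\ge{}&\mathcal R_5^+(X)-\mathcal R_5^-(Y)
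 -\frac{70}3\bigl(\mathcal R_3^+(X)-\mathcal R_3^-(Y)\bigr)\\
 &-42\mathcal R_1^+(X)-264\mathcal R_1^-(Y).
\end{align*}
We have $(X^7-Y^7)/42\ge Y^6/12$ and $(X^5-Y^5)/20\le X^4/8$. By Lemma~\ref{lem:explicit}, the right side is at least $C$ times
\[
 \frac{(X-\frac12)^6}{12}
 -\Bigl(\frac{35}{12}X^4+34X^{7/2}+77X^3+\frac{2240}3X^{5/2}\Bigr).
\]
At $X=19$, the first term exceeds $3.3\cdot10^6$ and the bracket is less than $3.2\cdot10^6$. After division by $X^6$, the first term increases with $X$ and the bracket decreases. The expression is therefore positive for all $X\ge19$.
\end{proof}

\subsection{Positivity and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Propositions~\ref{prop:quotient}, \ref{prop:slices}, and~\ref{prop:first} give $P\,\Omega_3/[7]_z\ge0$. The series $E^{-2}$ is $P$ times a nonnegative series. By \eqref{eq:Psi}, this proves positivity for $M=5$, and hence for all smaller $M$.

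By \eqref{eq:df} and the Cauchy--Schwarz inequality, $Q\ge(7a_0-1)^2/56$. So $Q>3$ when $|a_0|\ge2$, and only $s=1$ contributes to \eqref{eq:quotient} through degree three. From $G_0=x^2+x^3+x^4+3x^5+O(x^7)$ we obtain $T_0=q-3q^3+O(q^4)$. Therefore
\[
 [q^3z^{-3}]\,E^6\frac\Psi{[7]_z}=[q^3]\,(1+q+2q^2)(q-3q^3)=-1.
\]
Positivity for any $M\ge6$ would imply positivity for $M=6$, so it is impossible.
\end{proof}

\section{Obstructions for the remaining types}\label{sec:obstructions}

Let $w\in\Z^t$ be symmetric. Suppose that the differences $w_j-w_{j-1}$ are $t$ consecutive integers in some order, congruent to $\pm uj+\beta$ modulo $t$. By \eqref{eq:y} and \eqref{eq:series}, the exponents occurring in $K_n$ for a statistic of type $u$ form a translate of
\[
 V_n=\{w\cdot y:y\in\C_1,\ |y|^2\le2n+2\}.
\]
If $K_n/[t]_z\ge0$, every element of $V_n$ lies in a run of $t$ consecutive elements. Positivity therefore fails if, for some $k$,
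\begin{equation}\label{eq:gap}
 k\notin V_n,\qquad k+1\in V_n,\qquad k+t\notin V_n.
\end{equation}

\begin{proposition}\label{prop:fail}
No statistic of type $1$ or $2$ is positive for $t=7$, and no statistic of any type is positive for $t=11$.
\end{proposition}

\begin{proof}
Write $\bar j$ for the index $-j$. We verify \eqref{eq:gap} for the following data:
\[
\begin{array}{cc|l|r|c|r|l}
 t&u&(w_0,\dots,w_{(t-1)/2})&|w|^2&n&k&y\in\C_1\text{ with }w\cdot y=k+1\\\hline
 7&1&(-4,-1,1,2)&28&2&10&\vv{3,\bar2}{0,0}\\
 7&2&(-2,-1,2,0)&14&1&6&\vv{2,\bar2}{0,\bar1}\\
 11&1&(-10,-5,-1,2,4,5)&242&1&21&\vv{5,\bar3}{0,1}\\
 11&2&(-4,-3,0,5,1,-1)&88&1&16&\vv{3,\bar3}{0,\bar1}\\
 11&3&(2,-2,-3,-1,4,1)&66&2&17&\vv{4,\bar4,0}{2,\bar2,\bar1}\\
 11&4&(2,4,-1,-2,1,-3)&66&4&23&\vv{1,1,\bar1,0}{5,\bar5,3,\bar3}\\
 11&5&(-4,-1,-3,1,0,5)&88&5&30&\vv{5,5,\bar5,\bar5}{0,2,\bar2,\bar1}
\end{array}
\]
The last column shows that $k+1\in V_n$. Every row has $(2n+2)|w|^2<(k+t)^2$, so $k+t\notin V_n$.

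It remains to list the $y\in A_{t-1}$ with $|y|^2\le2n+2$ and $w\cdot y=k$. The positive entries of $y$ and the absolute values of its negative entries form two partitions of the same integer. Up to interchange, the possible pairs are
\[
\begin{array}{c|l@{\qquad}c|l}
 |y|^2&\text{pairs}&|y|^2&\text{pairs}\\\hline
 2&(1;1)&8&(1^4;1^4),\ (21;1^3),\ (2;2)\\
 4&(1^2;1^2)&10&(1^5;1^5),\ (21^2;1^4),\ (21;21)\\
 6&(1^3;1^3),\ (2;1^2)&12&(21^3;1^5),\ (2^2;1^4),\ (21^2;21^2),\ (3;1^3)
\end{array}
\]
The pair $(1^6;1^6)$ is absent because $t\le11$. For each ordered pair, $w\cdot y$ is largest when $y$ and $w$ are similarly ordered. This maximum is below $k$ except for at most two pairs in each row. Listing the vectors of those shapes gives the table below. The signs $\pm$ are independent, and vectors are listed up to negating all indices.
\[
\begin{array}{cc|l|l}
 t&u&\text{all }y\text{ with }w\cdot y=k&\pm\sum jy_j\bmod t\\\hline
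 7&1&\vv{3,2,\bar2}{0,1,\bar1},\ \vv{2,\bar2}{0,0}&0,3\\
 7&2&\vv{2,\bar2}{1,\bar1},\ \vv{2,\bar2}{0,3}&0,3\\
 11&1&\vv{\pm3,\pm4}{0,1},\ \vv{5,\bar5}{0,2}&0,2,3,5\\
 11&2&\vv{3,\bar3}{1,\bar1}&0\\
 11&3&\vv{4,\bar4,0}{2,\bar2,3},\ \vv{4,\bar4,0}{2,1,\bar1},\ \vv{4,\bar4,\pm5}{2,\bar2,1}&2,3,4,5\\
 11&4&\vv{1,\bar1,0,4,\bar4}{5,\bar5,3,\bar3,2},\ \vv{1,1,\bar1,0}{5,\bar5,\pm3,\pm2},&0,2,3,4,5\\
 &&\vv{1,1,\bar1,\pm4}{5,\bar5,3,\bar3}&\\
 11&5&\vv{5,5,\bar5,\bar5}{0,2,\bar2,4},\ \vv{5,5,\bar5,\pm3}{0,0,2,\bar2}&2,3,4
\end{array}
\]
The residues $\pm1$ never occur. None of these vectors lies in $\C_1$, so $k\notin V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
A positive statistic is equidistributed, so $(t,b)$ is one of Ramanujan's three pairs. Corollary~\ref{cor:types} and Proposition~\ref{prop:fail} leave types $1$ and $2$ for $t=5$, and type $3$ for $t=7$. Statistics of the same type are equivalent. The first two types are positive by Propositions~\ref{prop:quotient} and~\ref{prop:slices}, and the third by Theorem~\ref{thm:seven}.
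\end{proof}

\section{Eventual unimodality, consequences, and examples}\label{sec:consequences}

\subsection{Eventual unimodality}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
We work with charges. Let $\mathcal Q(c)\in\Nzero$ be defined by the condition that the core with charge $c\in\C_b$ has size $t\mathcal Q(c)+b$. By \eqref{eq:size} and \eqref{eq:affine},
\[
 \mathcal Q(c)=\tfrac12|c+\rho/t|^2+e,\qquad L(c)=w\cdot(c+\rho/t)+k_0,
\]
for real constants $e,k_0$ and a vector $w$ in the span of $A_{t-1}$. The hypothesis gives $w\cdot\C_0=\Z$. Put $\theta_k=\sum_{L(c)=k}q^{\mathcal Q(c)}$, so that $[z^{k+gn}]K_n^F=[q^n]\theta_k/E^t$.

We claim that there is an $n_0$ such that
\begin{equation}\label{eq:monotone}
 [q^n]\frac{\theta_k-\theta_{k+1}}{E^t}\ge0\qquad(n\ge n_0,\ k+\tfrac12>k_0).
\end{equation}
The same claim for $-F$ gives the reverse inequality when $k+\frac12<k_0$. Together they prove unimodality.

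\smallskip\noindent
\textbf{Large $k$.}
The point $-w/|w|^2$ lies in the affine span of the lattice coset $\{v\in\C_0:w\cdot v=-1\}$. It is therefore a finite convex combination $\sum\pi_iv_i$ of such vectors. Translation by $v_i$ maps the slice $L=k+1$ onto the slice $L=k$. On the former,
\[
 \sum_i\pi_i\mathcal Q(c+v_i)-\mathcal Q(c)
 =-\frac{k+1-k_0}{|w|^2}+\frac12\sum_i\pi_i|v_i|^2.
\]
This is negative for all large $k$. For these $k$, Lemma~\ref{lem:convex} proves \eqref{eq:monotone} for every $n$.

\smallskip\noindent
\textbf{The remaining $k$.}
There are finitely many, so we may fix one. The slices have rank $r=t-2$. Let $p$ be the odd member of $\{t-2,t-1\}$, and put $\nu=p+r/2>2$. For integers $v\ge0$,
\[
 p!\,[q^{v-(p+1)/2}](1-q)^{-p-1}=v\prod_{i=1}^{(p-1)/2}(v^2-i^2)=v^p+O(v^{p-2}).
\]
A slice has $O(n^{r/2})$ points with $\mathcal Q\le n$. Lemma~\ref{lem:riesz} therefore gives
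\[
 [q^n]\frac{\theta_k}{(1-q)^{p+1}}
 =\frac C{\nu!}\Bigl(n+\frac{p+1}2-e-\frac{(k-k_0)^2}{2|w|^2}\Bigr)^\nu+o(n^{\nu-1}),
\]
and the same formula for $k+1$ with the same $C$. Since $(k-k_0)^2<(k+1-k_0)^2$, the coefficients $u_n$ of $(\theta_k-\theta_{k+1})/(1-q)^{p+1}$ tend to $+\infty$.

Choose $I$ with $u_i\ge0$ for $i>I$ and $\sum_{i\le I}u_i>0$. The series $(1-q)^{p+1}/E^t=\sum b_nq^n$ is nonnegative because $p+1\le t$. Meinardus's theorem~\cite[Theorem~6.2]{Andrews} gives $b_n\sim C_1n^{C_2}e^{C_3\sqrt n}$ with $C_1>0$, so $b_{n-1}/b_n\to1$. The coefficient in \eqref{eq:monotone} is at least $\sum_{i\le I}u_ib_{n-i}\sim b_n\sum_{i\le I}u_i$, which is positive for large $n$. This proves the claim.

\smallskip
The last assertion follows as in~\cite[Lemma~3.1]{BGRT}. If $\sum M_kz^k=[m]_z\sum h_kz^k$, then
\[
 h_k=\sum_{j\ge0}(M_{k-jm}-M_{k-jm-1})=\sum_{j\ge1}(M_{k+jm-1}-M_{k+jm}).
\]
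Fix a mode of $(M_k)$. The first sum has nonnegative terms when $k$ is at most this mode, and the second has nonnegative terms otherwise.
\end{proof}

\begin{corollary}\label{cor:eleven}
For $t=11$, let
\[
 F=3(R_1-R_{10})+2(R_2-R_9)+(R_3-R_8)+(R_4-R_7)-5(R_5-R_6).
\]
On $11n+6$, the quotient $K_n^F/[11]_z$ is nonnegative for all large $n$, but not for $n=4$.
\end{corollary}

\begin{proof}
Here $(f_0,\dots,f_5)=(0,4,-3,1,5,-2)$ and $f_{-i}=-f_i$, so $F$ has type $4$. Proposition~\ref{prop:quotient} gives divisibility. Apply Theorem~\ref{thm:eventual} and the proof of Proposition~\ref{prop:fail}.
\end{proof}

\subsection{Inequalities and small cases}

Let $H_n(z)=z^3K_n^{\cc_7}(z)/[7]_z$, with $H_n=0$ for $n<0$.

\begin{corollary}
For all integers $n\ge0$, $d\ge1$, and $0\le r\le5$,
\[
 \sum_{j=0}^r(-1)^j\binom rjH_{n-jd}(z)\ge0.
\]
\end{corollary}

\begin{proof}
Multiply the case $M=5$ of Theorem~\ref{thm:seven} by the nonnegative series $(1-q^d)^r/E^5$.
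\end{proof}

\begin{example}
Write $Z_j=z^j+z^{-j}$. Formulas \eqref{eq:quotient} and \eqref{eq:G} give
\[
 \Omega_3/[7]_z=q+(Z_2+Z_3)q^2+(-3+4Z_1+Z_5)q^3+O(q^4).
\]
Multiplying by $E^{-7}=1+7q+35q^2+\cdots$, we find
\[
 H_0=1,\qquad H_1=7+Z_2+Z_3,\qquad H_2=32+4Z_1+7Z_2+7Z_3+Z_5.
\]
At $z=1$ these equal $p(5)/7=1$, $p(12)/7=11$, and $p(19)/7=70$. For the two statistics modulo five, the centered quotients at size nine are $4+Z_2$ and $4+Z_1$. Thus the rows of Theorem~\ref{thm:class} are inequivalent.
\end{example}

\appendix
\section{Initial coefficients for the first slice}\label{app:table}

In \eqref{eq:param}, one has $|d|^2=3x_1^2+2x_1x_2+5x_2^2+2x_1+2x_2+3$ and $|d|^2\equiv d_2\pmod2$. The values up to $57$ all arise from $|x_1|\le4$ and $|x_2|\le3$. With $A=D_0$ and $B=x^{-1/2}D_1$, this gives, modulo $x^{29}$,
\begin{align*}
 A\equiv{}&x^2+x^3+x^4+x^5+x^7+2x^9+x^{10}+3x^{12}+x^{15}+3x^{18}\\
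 &+x^{20}+2x^{21}+x^{23}+x^{25}+x^{26}+3x^{27},\\
 B\equiv{}&x+3x^4+x^5+x^8+2x^9+x^{12}+3x^{13}+2x^{16}+x^{17}\\
 &+x^{20}+x^{21}+3x^{24}+2x^{25}+2x^{28}.
\end{align*}
To the same precision, \eqref{eq:G} reads
\begin{align*}
 G_0&\equiv(1+2x^7)\bigl((1+2x^{14})A+2x^4B\bigr),\\
 G_1&\equiv(1+x+x^{13}+x^{16})\bigl((x^4+x^6)A+(x^2+x^{14}+x^{18})B\bigr),\\
 G_2&\equiv(1+x^5+x^9+x^{24})\bigl((x+x^{11}+x^{19})A+(x^3+x^7+x^{27})B\bigr),\\
 G_3&\equiv(1+x^3+x^{11}+x^{20})\bigl((x^3+x^9+x^{25})A+(x^3+x^{11}+x^{23})B\bigr).
\end{align*}
The coefficient of $x^j$ in $(1-x)G_k/(1-x^2)^2$ is zero for $j<2$. For $2\le j\le28$ it is as follows.
\[
\begin{array}{c|rrrrrrrrrrrrrr}
 k\backslash j&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
 0&1&0&2&2&0&5&3&8&3&10&12&5&19&11\\
 1&0&1&0&1&4&3&6&5&8&9&8&12&10&18\\
 2&0&1&1&1&2&3&4&3&7&6&11&11&8&20\\
 3&0&0&1&0&2&4&1&6&4&7&9&5&14&14
\end{array}
\]
\[
\begin{array}{c|rrrrrrrrrrrrr}
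 k\backslash j&16&17&18&19&20&21&22&23&24&25&26&27&28\\\hline
 0&25&15&26&26&28&30&26&45&31&53&34&63&42\\
 1&15&17&24&25&22&30&32&36&40&36&53&45&60\\
 2&14&20&19&24&29&27&33&32&41&37&42&46&57\\
 3&13&17&24&17&27&24&26&37&30&35&44&50&37
\end{array}
\]
No entry is negative, as Lemma~\ref{lem:small} requires.

\end{document}
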